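# A short proof of the variational formulas for the total Q-prime curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirachi, Marugame and Matsumoto computed the first and second variations of the total $Q$-prime curvature of a strictly pseudoconvex boundary. We give a short proof that starts from the definition of $Q'$. Integration by parts turns the total $Q$-prime curvature into a multiple of the Monge–Ampère energy $\int\delta^{(n)}(r)(dd^cr)^{n+1}$ of a Fefferman defining function $r$. We then differentiate under the integral sign. The proof uses no complete metric, divergent integral, flow or curvature tensor, and it works under a weaker hypothesis.

## 1. Statement and earlier work

### Definitions

Let $X$ be a complex manifold of dimension $n+1\ge2$. Put $m=n+2$ and $d^c=\frac i2(\partial-\bar\partial)$, so that $dd^c=-i\partial\bar\partial$.

Let $\widetilde X$ be the canonical bundle $K_X$ without its zero section. Coordinates $z^a$ ($1\le a\le n+1$) on $X$ give coordinates $z^A$ ($0\le A\le n+1$) on $\widetilde X$, where $(z^0,z)$ is the point $e^{mz^0}dz^1\wedge\dots\wedge dz^{n+1}$. Indices on functions denote partial derivatives. A function or distribution on $\widetilde X$ has *weight $w$* if it is locally of the form $e^{w(z^0+\bar z^0)}f(z)$.

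Let $M\subset X$ be a compact strictly pseudoconvex real hypersurface without boundary. We work near $M$. For functions on $\widetilde X$, "on $M$" means on the preimage of $M$. The restrictions to $M$ of smooth functions of weight $w$ form the space $\mathcal E(w)$.

A *Fefferman defining function* is a defining function $\rho$ of $M$ of weight $1$, positive on the pseudoconvex side, such that
$$
J:=(-1)^{n+1}e^{-m(z^0+\bar z^0)}\det(\rho_{A\bar B})=1+\mathcal O\rho^m \tag{1}
$$
for a smooth function $\mathcal O$ of weight $-m$, the *obstruction function*. The function $J$ does not depend on the coordinates. We use the classical facts that underlie this definition [F, G1].

> **(F)** Fefferman defining functions exist and can be chosen to depend smoothly on parameters. If $\rho$ is one, the others are exactly the functions $\rho+\varphi\rho^{m+1}$ with $\varphi$ real of weight $-m$. They all have the same $\mathcal O$ on $M$.

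The *ambient metric* is the Lorentz–Kähler metric $g_{A\bar B}=\rho_{A\bar B}$. We write
$$
\Delta F=g^{A\bar B}F_{A\bar B},\qquad
\langle F,G\rangle=\tfrac12g^{A\bar B}(F_AG_{\bar B}+G_AF_{\bar B}),\qquad
|\partial F|^2=\langle F,F\rangle .
$$

A Hermitian metric $h$ on $K_X$ is a positive function of weight $m$. Given $h$, put
$$
\tau=h^{1/m},\qquad \ell=\log\tau,\qquad r=\rho/\tau,\qquad \theta=d^cr|_{TM}.
$$
Then $r$ is a function on $X$ and $\theta$ is a contact form. For $G$ of weight $-n-1$, set $\int_MG=\int_M\tau^{n+1}G\,\theta\wedge(d\theta)^n$. This does not depend on $h$.

Call $h$ *flat along $M$* if $dd^c\ell$ vanishes to infinite order on $M$. This holds if $h$ is flat on the pseudoconvex side of $M$, which is the pseudo-Einstein condition of [HMM]. When $h$ is flat along $M$, the *total $Q$-prime curvature* is
$$
\overline Q'=\int_M\Delta^{n+1}(\ell^2).
$$

We normalize the sub-Laplacian as $\Delta_b=-\operatorname{Re}(l^{\alpha\bar\beta}\nabla_\alpha\nabla_{\bar\beta})$, where $l_{\alpha\bar\beta}$ is the Levi form. Only its principal symbol matters here.

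### The theorem

**Theorem 1.** *Let $M_t$ be a smooth family of compact strictly pseudoconvex hypersurfaces in $X$, with a smooth family of Fefferman defining functions $\rho_t$. Let $h_t$ be a smooth family of Hermitian metrics on $K_X$, with $h_t$ flat along $M_t$. Denote $t$-derivatives by dots. Then, for every $t$,*
$$
\frac{d}{dt}\overline Q'=c_n\int_M\dot\rho\,\mathcal O, \tag{2}
$$
$$
\frac{d^2}{dt^2}\overline Q'=c_n\int_M\Big(k_n\,\dot\rho\,P_{n+3}\dot\rho+\big(\ddot\rho-|\partial\dot\rho|^2\big)\mathcal O\Big). \tag{3}
$$
*Here $c_n=(-1)^{n+1}2\,n!\,(n+2)!$, $k_n=(-1)^n((n+2)!)^{-2}$, and, for $F$ of weight $1$,*
$$
P_{n+3}F=\Big(\Delta^{n+3}F+k_n^{-1}\big(\Delta(\mathcal OF)-\langle\mathcal O,F\rangle\big)\Big)\Big|_M. \tag{4}
$$
*Formula (4) defines a CR invariant differential operator $\mathcal E(1)\to\mathcal E(-n-2)$ with the same principal part as $\Delta_b^{n+3}$.*

### Earlier work

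Theorem 1 is due to Hirachi, Marugame and Matsumoto [HMM, Theorem 1.2]. They assume that $M_t$ bounds a domain and that $h_t=h$ is one fixed metric, flat on a two-sided neighborhood of $M_0$. The operator (4) is their $P_{n+3}$, as [HMM, Lemma A.2] shows. The statement in the arXiv version of [HMM] prints $k_n$ with exponent $2$ instead of $-2$. This is a misprint: their Theorem A.3 gives the value above.

The $Q$-prime curvature was introduced by Case and Yang [CY] for $n=1$, and by Hirachi [H] in general. For $n=1$ its integral is a multiple of the Burns–Epstein invariant, whose variations were studied in [BE, CL]. For general $n$ I know of no proof other than that of [HMM]; later applications such as [T] quote it. That proof has four stages.

1. It invokes Hirachi's theorem [H, Theorem 5.6], which identifies $\overline Q'$ with a multiple of the logarithmic coefficient of a divergent integral for the complete Kähler metric $dd^c\log r$.
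2. It differentiates that integral over moving regions, and transfers the linearized Monge–Ampère equation to the complete metric.
3. For the second variation, it constructs a Hamiltonian flow on $\widetilde X$ inducing contact diffeomorphisms $M_0\to M_t$.
4. An appendix by Gover and Hirachi constructs $P_{n+3}$, using formal harmonic extensions and a computation with the ambient Ricci tensor.

### What is new

The contribution of this paper is the proof. Stages 1 and 2, including Hirachi's theorem, are replaced by the integrations by parts in Section 3. The first variation then needs no linearized equation. Stage 3 becomes one application of Green's formula. Stage 4 is reduced to one commutator identity and an invariance argument.

Besides (F), the only result we quote is Lewy's extension theorem. It is used in the usual way to pass from biholomorphic invariance to CR invariance.

The proof also allows $h_t$ to vary and to be flat only along $M_t$. For example, take $\rho_t=\rho$ and $h_t=h_0^{1-t}h_1^t$ in (2). This shows that $\overline Q'$ is independent of the pseudo-Einstein contact form, and so recovers, for embedded hypersurfaces, a theorem of Hirachi [H] and Marugame [M].

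The use of derivatives of the Dirac distribution of a defining function is borrowed from Gover and Waldron [GW]. They used it to reprove Graham's variational formula for the singular Yamabe problem [G2]. The commutator identity (14) is that of [GJMS]. The idea of deducing the invariance of $P_{n+3}$ from that of $\mathcal O$ appears in the appendix of [HMM].

## 2. Integration in the ambient space

Since $\rho$ has weight $1$, we have $g_{0\bar B}=\rho_{\bar B}$, and hence $g^{A\bar B}\rho_{\bar B}\partial_A=\partial_0$. Thus
$$
\Delta\rho=m,\qquad \langle\rho,F\rangle=wF\quad\text{for $F$ of weight $w$}. \tag{5}
$$

Let $\delta$ be the Dirac distribution on $\mathbb R$, and recall that $x\,\delta^{(k)}(x)=-k\,\delta^{(k-1)}(x)$. Since $dr\ne0$ on $M$, the distributions $\delta^{(k)}(r)$ are well defined. They obey the chain rule, both on $X$ and in the parameter $t$. Their support is the compact set $M$, so integration by parts produces no boundary terms. They annihilate terms that vanish to infinite order on $M$, and we drop such terms throughout.

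The distribution $\delta^{(k)}(\rho)=\tau^{-k-1}\delta^{(k)}(r)$ has weight $-k-1$. By (5),
$$
\Delta\,\delta^{(k)}(\rho)=m\,\delta^{(k+1)}(\rho)+\rho\,\delta^{(k+2)}(\rho)=(n-k)\,\delta^{(k+1)}(\rho). \tag{6}
$$
By (1),
$$
J\delta^{(k)}(\rho)=\delta^{(k)}(\rho)\quad(k<m),\qquad
J\delta^{(m)}(\rho)=\delta^{(m)}(\rho)+(-1)^mm!\,\mathcal O\,\delta(\rho). \tag{7}
$$

Put $dV=n!\prod_a(i\,dz^a\wedge d\bar z^a)$. If $H=e^{-m(z^0+\bar z^0)}f$ has weight $-m$, the form $f\,dV$ on $X$ does not depend on the coordinates. We denote its integral by $\int_XH$. Let $\mu$ be the volume form that corresponds in this way to $\tau^{-m}$, so that $\int_XH=\int_X\tau^mH\,\mu$.

**Lemma 2.** *Let $h$ be flat along $M$, and put $\sigma=dd^cr$. Then*
$$
J\mu=\frac{r\,\sigma^{n+1}}{n+1}-dr\wedge d^cr\wedge\sigma^n,\qquad
\tau|\partial\ell|^2J\mu=\frac{\sigma^{n+1}}{n+1}. \tag{8}
$$

*Proof.* We have $\rho=e^\ell r$ and $\partial\bar\partial\ell=0$. So in the coframe $(\partial\ell,dz^1,\dots,dz^{n+1})$ the metric $g$ has matrix $\tau R$, where
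$$
R=\begin{pmatrix}r&r_{\bar b}\\ r_a&r_{a\bar b}\end{pmatrix}.
$$
This coframe differs from $(dz^A)$ by a matrix of determinant $1$. Hence $J\mu=(-1)^{n+1}\det R\;dV$. Where $r\neq0$, we have $\det R=r\det(r_{a\bar b}-r_ar_{\bar b}/r)$, and therefore
$$
J\mu=\frac r{n+1}\Big(\sigma-\frac{dr\wedge d^cr}{r}\Big)^{n+1}.
$$
Expanding gives the first identity, which extends to $r=0$ by continuity. The second is Cramer's rule: $\tau|\partial\ell|^2=\det(r_{a\bar b})/\det R$. ∎

Orient $M$ as the boundary of $\{r>0\}$. The first identity in (8) gives $\delta(r)J\mu=-\delta(r)\,dr\wedge d^cr\wedge\sigma^n$. So for $G$ of weight $-n-1$,
$$
\int_MG=\int_XG\,\delta(\rho)\,J=\int_XG\,\delta(\rho). \tag{9}
$$

**Lemma 3 (Green's formula).** *Let $F$ and $G$ be real, with weights adding up to $-n-1$. Suppose that one is smooth and the other is a distribution supported on $M$. Then*
$$
\int_XG\,(\Delta F)\,J=-\int_X\langle F,G\rangle\,J=\int_XF\,(\Delta G)\,J.
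$$

*Proof.* By symmetry it suffices to prove the first equality. By a partition of unity on $X$, we may assume that $G$ is supported over a compact subset of a chart.

The components $Y^A=\det(g)\,g^{A\bar B}GF_{\bar B}$ have weight $m-1-(n+1)=0$, so $\partial_0Y^0=0$. Since $g$ is Kähler, $\partial_A(\det(g)\,g^{A\bar B})=0$. Hence
$$
\det(g)\,\big(G\,\Delta F+g^{A\bar B}G_AF_{\bar B}\big)=\partial_AY^A=\partial_aY^a .
$$
The integral of the right side against $dV$ is zero. Take real parts and use the definition of $J$. ∎

## 3. The first variation

**Step 1: $\overline Q'$ is a Monge–Ampère energy.** Since $\Delta\ell=0$, we have $\Delta(\ell^2)=2|\partial\ell|^2$, which has weight $-1$. Use (9), and then apply Lemma 3 $n$ times:
$$
\overline Q'=2\int_X\big(\Delta^n|\partial\ell|^2\big)\,\delta(\rho)\,J
=2\int_X|\partial\ell|^2\,\big(\Delta^n\delta(\rho)\big)\,J .
$$
By (6), $\Delta^n\delta(\rho)=n!\,\delta^{(n)}(\rho)$. The second identity in (8) now gives
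$$
\boxed{\ \overline Q'=\frac{2\,n!}{n+1}\int_X\delta^{(n)}(r)\,\sigma^{n+1}.\ } \tag{10}
$$
This formula takes the place of [H, Theorem 5.6]. An equivalent formula, in terms of level sets of $r$, is deduced from that theorem in [HMM, §3.2].

**Step 2: one identity.** We have $dd^c\delta^{(k)}(r)=\delta^{(k+1)}(r)\,\sigma+\delta^{(k+2)}(r)\,dr\wedge d^cr$. Combining this with the first identity in (8) gives, for $k\ge0$,
$$
dd^c\delta^{(k)}(r)\wedge\sigma^n+\delta^{(k+2)}(r)\,J\mu
=\frac{n-1-k}{n+1}\,\delta^{(k+1)}(r)\,\sigma^{n+1}. \tag{11}
$$
We will use this for $k=n$ and for $k=n-1$.

**Step 3: differentiate (10).** Since $\sigma^n$ is a closed $(n,n)$-form, we can move $dd^c$ by parts. Using (11) with $k=n$, we get
$$
\begin{aligned}
\frac1{2\,n!}\frac d{dt}\overline Q'
&=\int_X\Big(\frac{\dot r\,\delta^{(n+1)}(r)}{n+1}\,\sigma^{n+1}+\delta^{(n)}(r)\,dd^c\dot r\wedge\sigma^n\Big)\\
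&=\int_X\dot r\,\Big(\frac{\delta^{(n+1)}(r)}{n+1}\,\sigma^{n+1}+dd^c\delta^{(n)}(r)\wedge\sigma^n\Big)\\
&=-\int_X\dot r\,\delta^{(m)}(r)\,J\mu .
\end{aligned}
$$
On $M$ we have $\dot r=\dot\rho/\tau$. So (7) and (9) give
$$
\frac d{dt}\overline Q'=c_n\int_M\dot\rho\,\mathcal O-2\,n!\int_X\dot r\,\delta^{(m)}(r)\,\mu. \tag{12}
$$

**Step 4: the last integral vanishes.** By (7), the case $k=n-1$ of (11) reads
$$
\delta^{(n+1)}(r)\,\mu=-dd^c\delta^{(n-1)}(r)\wedge\sigma^n .
$$
Hence $\int_Xv\,\delta^{(n+1)}(r)\,\mu=0$ for every smooth function $v$ on $X$ such that $dd^cv$ vanishes to infinite order on $M$.

This applies to $v=1$. It also applies to $v=\dot\ell$, because $dd^c\ell_t$ vanishes to infinite order on the hypersurface $\{r_t=0\}\subset\mathbb R\times X$, and therefore so does its $t$-derivative. Since $\dot\mu=-m\dot\ell\,\mu$,
$$
0=\frac d{dt}\int_X\delta^{(n+1)}(r)\,\mu
=\int_X\dot r\,\delta^{(m)}(r)\,\mu-m\int_X\dot\ell\,\delta^{(n+1)}(r)\,\mu
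=\int_X\dot r\,\delta^{(m)}(r)\,\mu .
$$
Together with (12), this proves (2). ∎

## 4. The second variation

Differentiating the determinant in (1) gives $\dot J=J\Delta\dot\rho$. Therefore
$$
\Delta\dot\rho=\rho^{m-1}W,\qquad W=\big(m\,\mathcal O\dot\rho+\rho\,\dot{\mathcal O}\big)/J. \tag{13}
$$
In particular, $\Delta\dot\rho=0$ on $M$. Consider the vector field
$$
D=\partial_t-\langle\dot\rho,\,\cdot\,\rangle\qquad\text{on }\mathbb R\times\widetilde X .
$$

**Step 1: differentiating a boundary integral.** Let $G=G_t$ be a smooth family of real functions of weight $-n-1$. Apply Lemma 3 to $\dot\rho$ and $G\delta(\rho)$. By (5), (7) and (13), it gives
$$
\int_X\big(\langle\dot\rho,G\rangle\,\delta(\rho)+G\dot\rho\,\delta'(\rho)\big)=0.
$$
Hence, by (9),
$$
\frac d{dt}\int_MG=\int_X\big(\dot G\,\delta(\rho)+G\dot\rho\,\delta'(\rho)\big)=\int_MDG .
$$
Apply this to (2), with $G=\dot\rho\,\mathcal O$. Since $D\dot\rho=\ddot\rho-|\partial\dot\rho|^2$, we obtain
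$$
\frac{d^2}{dt^2}\overline Q'=c_n\int_M\Big(\dot\rho\,D\mathcal O+\big(\ddot\rho-|\partial\dot\rho|^2\big)\mathcal O\Big).
$$

**Step 2: computing $D\mathcal O$.** For $H$ of weight $w$, (5) gives $\Delta(\rho H)=\rho\Delta H+(m+2w)H$. By induction,
$$
\Delta^k(\rho H)=\rho\,\Delta^kH+k(m+2w+1-k)\,\Delta^{k-1}H .
$$
In particular, if $H$ has weight $k-m-1$, then
$$
\Delta^k(\rho H)=k(k-m-1)\,\Delta^{k-1}H\quad\text{on }M. \tag{14}
$$

The function $W$ has weight $1-m$. Apply $\Delta^m$ to (13), and use (14) with $H=\rho^{k-2}W$ for $k=m,m-1,\dots,2$. This gives
$$
\Delta^{m+1}\dot\rho=(-1)^{m-1}m!\,(m-1)!\;\Delta W\quad\text{on }M.
$$
Since $J=1+O(\rho^3)$, the case $k=1$ of (14) gives $\Delta W=m\,\Delta(\mathcal O\dot\rho)-m\,\dot{\mathcal O}$ on $M$. Hence $\dot{\mathcal O}=k_n\Delta^{n+3}\dot\rho+\Delta(\mathcal O\dot\rho)$ on $M$. Comparing with (4), we get
$$
D\mathcal O=k_nP_{n+3}\dot\rho\quad\text{on }M. \tag{15}
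$$
This proves (3). ∎

The proof of (15) did not use $h_t$, so (15) holds for every smooth family of Fefferman defining functions.

## 5. The operator $P_{n+3}$

It remains to prove the last sentence of Theorem 1. Write $P=P_{n+3}$.

**$P$ is a differential operator on $M$.** Let $F=\rho H$ with $H$ of weight $0$. On $M$, the case $k=m+1$ of (14) gives $\Delta^{n+3}F=0$. The case $k=1$, together with (5), gives
$$
\Delta(\mathcal OF)=-m\,\mathcal OH=\langle\mathcal O,F\rangle\quad\text{on }M.
$$
So $P$ annihilates every $F$ that vanishes on $M$. In coordinates $(x,r)$, with $x$ a coordinate system on $M$, it therefore contains no $r$-derivatives. Thus it is a differential operator $\mathcal E(1)\to\mathcal E(-n-2)$.

**Principal part.** Fix $p\in M$, and choose coordinates in which $\partial_1,\dots,\partial_n$ span $T_p^{1,0}M$. Trivialize all weights by $\tau=e^{z^0+\bar z^0}$. On each weight, $\Delta$ becomes an operator on $X$ with second-order part $R^{a\bar b}\partial_a\partial_{\bar b}$. Here $(R^{A\bar B})$ is the inverse of the matrix $R$ in Lemma 2. At $p$, in blocks of sizes $1,n,1$,
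$$
R=\begin{pmatrix}0&0&*\\0&-l_{\alpha\bar\beta}&*\\ *&*&*\end{pmatrix},
\qquad
(R^{A\bar B})=\begin{pmatrix}*&*&*\\ *&-l^{\alpha\bar\beta}&0\\ *&0&0\end{pmatrix}.
$$
So the second-order part of $\Delta$ at $p$ is $-l^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta}$, which is that of $\Delta_b$. Principal symbols multiply, and the terms of (4) containing $\mathcal O$ have order at most $2$. Hence $P$ has the principal symbol of $\Delta_b^{n+3}$.

**Independence of $\rho$.** Let $\hat\rho=\rho+\varphi\rho^{m+1}$ be another Fefferman defining function, with operator $\hat P$. Let $F$ be real of weight $1$.

By (F), for small $t$ the hypersurfaces $\{\rho+tF=0\}$ have a smooth family of Fefferman defining functions $\rho_t$. After adding a term $\psi\rho_t^{m+1}$, we may assume that $\rho_0=\rho$. Then $\rho_t=a_t(\rho+tF)$ with $a_t$ smooth and $a_0=1$. So $\dot\rho=F$ on $M$ at $t=0$.

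Put $\hat\rho_t=\rho_t+\varphi\rho_t^{m+1}$, and let $\Sigma=\{\rho_t=0\}\subset\mathbb R\times\widetilde X$. The two families have the same $2$-jet along $\Sigma$, so they define the same vector field $D$ there. By (F), they also have the same $\mathcal O$ on $\Sigma$. Finally, $D$ is tangent to $\Sigma$, because $D\rho=\dot\rho-\langle\dot\rho,\rho\rangle=0$ by (5). Hence both families have the same $D\mathcal O$ on $\Sigma$, and (15) gives $PF=\hat PF$.

**CR invariance.** By Lewy's theorem [B, Chapter 14], a smooth CR function on a strictly pseudoconvex hypersurface extends locally to a holomorphic function on the pseudoconvex side, smooth up to the hypersurface. So a CR diffeomorphism between two such hypersurfaces extends locally to a biholomorphism of their pseudoconvex sides, smooth up to the boundary.

The lift of this map to the canonical bundles preserves (1) and (4), which involve only jets along $M$. Since $P$ does not depend on the choice of $\rho$, the map intertwines the two operators. This completes the proof of Theorem 1. ∎

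## 6. Complement: the renormalized volume

Formula (10) also gives the renormalized volume formula [HMM, Theorem 1.1]. We follow the Stokes argument of that paper, with (10) in place of Hirachi's theorem.

Let $M=\partial\Omega$ with $\Omega\Subset X$ strictly pseudoconvex, and let $h$ be flat along $M$. Extend $r$ to a positive function on $\Omega$. Let $\omega_+$ be a complete Kähler–Einstein form on $\Omega$, with Ricci form $-m\,\omega_+$. Suppose that near $M$
$$
\omega_+=dd^c\log u,\qquad u=r(1+\eta_0r^m+\eta_1r^m\log r),\qquad \eta_0,\eta_1\in C^2(\overline\Omega).
$$

**Theorem 4.** *As $\epsilon\to+0$,*
$$
\int_{r>\epsilon}\frac{\omega_+^{n+1}}{(n+1)!}=\sum_{j=0}^nb_j\,\epsilon^{j-n-1}+V+o(1)
$$
*for some constants $b_j$, where*
$$
V=\frac{(-1)^{n+1}}{2(n!)^3(n+1)}\,\overline Q'+\int_\Omega\frac{\omega_0^{n+1}}{(n+1)!}.
$$
*Here $\omega_0$ is any compactly supported representative of the class $[\omega_+]=\frac{2\pi}{m}c_1(K_\Omega)$.*

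The last term is the Chern number term of [HMM], with its normalization written out.

*Proof.* Suppose that $\omega_0'=\omega_0+d\beta$ is another such representative. Then $(\omega_0')^{n+1}-\omega_0^{n+1}$ is the differential of the compactly supported form $\beta\wedge\sum_{j=0}^n\omega_0^j\wedge(\omega_0')^{n-j}$. So the choice of $\omega_0$ does not matter.

Extend $u$ to a smooth positive function on $\Omega$, and take $\omega_0=\omega_+-dd^c\log u$. For small $\epsilon$, Stokes' theorem gives
$$
\int_{r>\epsilon}\omega_+^{n+1}=\int_\Omega\omega_0^{n+1}+\int_{r=\epsilon}d^c\log u\wedge(dd^c\log u)^n .
$$
The form $dr$ pulls back to zero on $\{r=\epsilon\}$. So on that hypersurface
$$
d^c\log u=\epsilon^{-1}d^cr+O(\epsilon^{n+1}\log\epsilon),\qquad
dd^c\log u=\epsilon^{-1}\sigma+O(\epsilon^{n+1}\log\epsilon).
$$
The boundary term is therefore $\epsilon^{-n-1}S(\epsilon)+O(\epsilon\log\epsilon)$, where $S(\epsilon)=\int_{r=\epsilon}d^cr\wedge\sigma^n$ is smooth near $\epsilon=0$.

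By Stokes' theorem again, $S'(\epsilon)=-\int_X\delta(r-\epsilon)\,\sigma^{n+1}$. Hence (10) gives
$$
S^{(n+1)}(0)=(-1)^{n+1}\frac{n+1}{2\,n!}\,\overline Q'.
$$
Taylor expansion of $S$ at $0$ finishes the proof. ∎
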